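# On the Complexity of the Worst-Case Size of Relational Joins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many answers a join query can have when only the sizes of its relations are known. Atserias, Grohe and Marx showed that a linear program estimates this number within a factor $2^n$, where $n$ is the number of attributes, and that a factor $2^{n^{1-\varepsilon}}$ cannot be achieved in polynomial time unless ZPP = NP. We determine the complexity of the problem. Deciding whether the number of answers can reach a given threshold is NEXP-complete, and it remains NEXP-hard with a gap of $2^{n^{1-\varepsilon}}$. Their inapproximability theorem therefore holds without any assumption. It also follows that implication of numerical dependencies is coNEXP-complete. For relations of bounded arity, we show that the problem is $\mathrm{NP}^{\mathrm{PP}}$-complete.

*Keywords:* join queries, AGM bound, numerical dependencies, hardness of approximation.

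## 1. Introduction

Bounds on the size of a join are a basic tool in database theory. They set the running time of worst-case optimal join algorithms [NPRR18], and they provide cardinality estimates that never fall below the true value [ADOS24]. The underlying question, known as the *worst-case output size problem* [Ngo18], asks for the largest number of answers that a query can have on a database with given statistics. The simplest statistics are the sizes of the relations.

For these statistics, Atserias, Grohe and Marx [AGM13] proved that a linear program, now called the AGM bound, gives the answer up to a factor $2^n$, where $n$ is the number of attributes. By a reduction from independent set, they also showed that the exact value is NP-hard to compute, and that a polynomial-time approximation within $2^{n^{1-\varepsilon}}$ would imply ZPP = NP. On the other side, the obvious algorithm guesses an exponentially large database. To our knowledge, the gap between NP and NEXP has remained open for both the exact and the approximate problem.

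We close this gap. The exact problem is NEXP-complete, and approximation within $2^{n^{1-\varepsilon}}$ is NEXP-hard for every $\varepsilon>0$. Thus no polynomial-time algorithm achieves this factor, regardless of how P and NP compare. As a consequence, we also obtain the complexity of implication for the numerical dependencies of Grant and Minker [GM85].

The difficulty is that size constraints are only upper bounds. We would like a relation to store one value for each position of an exponentially long proof. However, a relation of the same size could store both values at half of the positions and none at the others. We encode proofs in such a way that a relation gains almost nothing from this.

We then turn to relations of bounded arity. Here, some worst-case database always has a short description, and the problem is $\mathrm{NP}^{\mathrm{PP}}$-complete. Hardness holds already for relations of arity at most two with at most three tuples each.

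**Related Work.** The AGM bound extends inequalities for projections of sets [LW49, BT95] and bounds on the number of copies of a graph or hypergraph [Alo81, FK98]. It has been generalized to functional dependencies and degree constraints [GLVV12, ANS17], and the cost of computing the resulting polymatroid bound is studied in [IMNP25]. These works concern bounds on the worst-case size, whereas we consider the quantity itself. For numerical dependencies, Ciaccia, Golfarelli and Rizzi [CGR13] placed implication in exponential space and showed that derivability from an incomplete set of rules is NP-complete.

Our reduction passes through a succinct form of the densest subhypergraph problem. The closest technique is Khot's quasi-random PCP [Kho06], from which we take the ideas of representing a proof by half of all possible queries and of indexing queries by polynomials. That construction and its recent adaptation in [HS26] have more than quasi-polynomial size, which is too large for our purpose. Constant-factor hardness of densest subgraph on explicitly given graphs is the subject of the recent preprint [Pre26]. We use none of these results and prove the succinct statement that we need directly. Our rank argument follows an idea of Austrin and Khot [AK14], who use it in place of the locally dense codes of [DMS03]. Decoding along quadratic curves goes back to [GS92].

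**Outline.** Section 2 defines the problem and states the known results that we refer to. Section 3 proves the main theorem and applies it to dependencies. Section 4 treats bounded arity, and Section 5 summarizes the results and lists the remaining questions.

## 2. Joins and Size Constraints

### 2.1. Join Instances

A *join instance* $J$ consists of a finite set $A$ of attributes, a finite family $E$ of nonempty subsets of $A$ that covers $A$, and an integer $N_e\ge1$ for each $e\in E$. We let $n=|A|$. The *arity* of $J$ is the largest size of a member of $E$.

A *database* for $J$ provides relations $R_e\subseteq\mathbb N^e$ with $|R_e|\le N_e$. Its *join* is the set of tuples in $\mathbb N^A$ whose restriction to each $e$ lies in $R_e$. We write $\mathrm{out}(J)$ for the largest size of such a join. Requiring $|R_e|=N_e$, as in [AGM13], gives the same number, since adding tuples cannot shrink a join. We study the following problem, with all numbers written in binary.

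> **MaxJoin**
>
> **Input:** A join instance $J$ and an integer $K\ge1$.
>
> **Question:** Is $\mathrm{out}(J)\ge K$?

Let $\pi_e$ denote projection onto $e$. A set $T\subseteq\mathbb N^A$ is *admissible* if $|\pi_eT|\le N_e$ for all $e\in E$. Every join is admissible, and every admissible set is contained in the join of its projections. Hence $\mathrm{out}(J)$ is the largest size of an admissible set.

**Proposition 2.1.** *MaxJoin is in NEXP.*

*Proof.* Subsets of admissible sets are admissible, and values can be renamed. It therefore suffices to guess $K$ distinct tuples with entries below $K$ and to count their projections. ∎

### 2.2. Down-Sets

A set $T\subseteq\mathbb N^A$ is a *down-set* if it is closed under decreasing entries. The next lemma is a standard compression argument.

**Lemma 2.2.** *Some admissible down-set has size $\mathrm{out}(J)$.*

*Proof.* Take an admissible set $T$ of maximum size and an attribute $x$. Group the tuples of $T$ that agree outside $x$. In each group, say of size $l$, replace the $x$-entries by $0,\dots,l-1$. This preserves $|T|$, and it preserves $\pi_eT$ when $x\notin e$.

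Suppose $x\in e$ and fix a tuple on $e\setminus\{x\}$. After the replacement, its number of extensions in $\pi_eT$ is the size of the largest group compatible with it. Before, that number was at least as large. So $T$ stays admissible.

Any replacement that changes $T$ decreases the sum of all entries. We thus reach a set that no replacement changes, and this is a down-set. ∎

**Example 2.3.** Take three attributes and bound each of the three pairs by $3$. A down-set containing a tuple with two nonzero entries has four tuples in the corresponding projection. An admissible down-set therefore lies on the axes, with at most two nonzero points on any two axes together. The optimum is $\{000,100,010,001\}$, so $\mathrm{out}(J)=4$. The largest admissible product set has only three tuples.

### 2.3. Known Results

Let $\mathrm{AGM}(J)$ be the minimum of $\prod_e N_e^{x_e}$ over all reals $x_e\ge0$ such that $\sum_{e\ni y}x_e\ge1$ for every attribute $y$. The following theorem is the point of comparison for our results.

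**Theorem 2.4** ([AGM13, Theorems 10 and 11]). *We have $2^{-n}\mathrm{AGM}(J)\le\mathrm{out}(J)\le\mathrm{AGM}(J)$. If, for some $\varepsilon>0$, one can approximate $\mathrm{out}(J)$ within $2^{n^{1-\varepsilon}}$ in polynomial time, then ZPP = NP.*

Our reduction starts from probabilistically checkable proofs for NEXP.

**Theorem 2.5** ([BFL91]; see also [AB09, Chapter 11]). *Every language $L\in\mathrm{NEXP}$ has a polynomial-time verifier of the following form. On input $z$, it draws a random string, computes addresses $u_1,\dots,u_t\in\{0,1\}^m$, reads these positions of a proof $\Pi:\{0,1\}^m\to\{0,1\}$, and accepts or rejects. Here $m,t\ge1$ depend only on $|z|$ and are polynomially bounded. If $z\in L$, some proof is accepted with probability $1$. Otherwise, every proof is accepted with probability at most $1/2$.*

We may assume that $u_1,\dots,u_t$ are always pairwise distinct. Indeed, a repeated address can be replaced by a dummy address whose answer is ignored.

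## 3. Relations of Arbitrary Arity

### 3.1. Hardness of Approximation

Fix $L\in\mathrm{NEXP}$, its verifier, and an input $z$. The reduction has the following parts.

- We define an exponentially large set of *items*. A proof is represented by half of them.
- To read a bit of the proof, we guess the bit and test whether a random tuple of items lies in the chosen set. A second test detects sets for which both guesses could succeed too often.
- We combine these tests with the verifier. The best probability of success, over all sets containing half of the items, then reveals whether $z\in L$.
- We express this probability as the size of a join, and take disjoint copies to widen the gap.

We use the parameters
$$\delta=\frac1{400t},\qquad D=2m,\qquad d=(D+1)^2,\qquad q=7d+3\lceil\log_2(1/\delta)\rceil,\qquad k=10q,$$
$$\eta=2D\,2^{-k/2},\qquad \zeta=kd\eta,\qquad \kappa=\frac{\delta}{2q}.$$
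The integers $D,d,q,k$ are polynomial in $|z|$. We have
$$
\begin{gathered}
(1+\kappa)^q\le1+\delta,\qquad 2\eta\le\kappa\le\tfrac1{100},\qquad 6\zeta2^q\le\delta,\\
16\kappa^{-2}2^{-k}\le\delta2^{-q},\qquad 4^d(3/4)^{q-2d}\le\delta .
\end{gathered}
\tag{1}
$$
The last inequality follows from $(3/4)^5<1/4$ and $(3/4)^3<1/2$. Those involving $k$, $\eta$ or $\zeta$ follow from $D,d\le q$, $\,2^{-q}\le\delta$ and $q\ge63$.

#### Step 1: A Code Built from Quadratic Functions

Let $F$ be the field with $2^k$ elements, which can be constructed in polynomial time [Sho90]. Fix a basis of $F$ over $\mathbb F_2$. Let $\mathcal P$ be the $\mathbb F_2$-space of functions $F\to\mathbb F_2$ of degree at most two in the coordinates, and let $\mathcal P^*$ be its dual. For $y\in F$, let $\mathrm{ev}_y\in\mathcal P^*$ be evaluation at $y$.

The *type* of $\Lambda\in\mathcal P^*$ is its value $\Lambda(1)$ on the constant function $1$. Its *bias* is
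$$\mathrm{bias}(\Lambda)=\mathbb E_{\ell,\ell'}\,(-1)^{\Lambda(\ell\ell')},$$
where $\ell,\ell'$ are independent uniform affine functions $F\to\mathbb F_2$.

**Lemma 3.1.** *We have $\mathrm{bias}(\mathrm{ev}_y)=1/2$. If $\Lambda\ne0$, then $0<\mathrm{bias}(\Lambda)\le1/2$. If moreover $\Lambda$ has type $0$, then $\mathrm{bias}(\Lambda)\le1/4$.*

*Proof.* The form $B(\ell,\ell')=\Lambda(\ell\ell')$ is symmetric and bilinear, and the bias equals $2^{-\mathrm{rank}(B)}$. The rank is $1$ for $\mathrm{ev}_y$. It is positive for $\Lambda\neq0$, because the products $\ell\ell'$ span $\mathcal P$.

Suppose the rank is $1$. By symmetry, $B(\ell,\ell')=\chi(\ell)\chi(\ell')$ for a nonzero linear form $\chi$. As functions, $\ell\cdot\ell=\ell\cdot1$. Hence $\chi(\ell)=\chi(\ell)\chi(1)$ for all $\ell$, which forces $\chi(1)=1$. Then $\Lambda(1)=B(1,1)=1$. ∎

For a polynomial $h\in F[X]$ of degree at most $D$, define $G_h:F\to\mathcal P^*$ by $G_h(s)=\mathrm{ev}_{h(s)}$. Let $\mathcal C$ be the $\mathbb F_2$-span of these maps. We call its elements *words*. For a word $G$, all values $G(s)$ have the same type, which we call the type of $G$. A tuple of elements of $F$ is *determining* if the zero word is the only word that vanishes at all of them.

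**Lemma 3.2.** *The following statements hold.*

1. *A nonzero word vanishes on at most an $\eta$ fraction of $F$.*
2. *A uniform tuple in $F^d$ is determining with probability at least $1-\zeta$.*

*Proof.* Extend each $\Lambda\in\mathcal P^*$ linearly over $F$ to the $F$-span of $\mathcal P$. Writing $\varphi=\sum c_iP_i$ with $c_i\in F$ and $P_i\in\mathcal P$, we have $\varphi^2=\sum c_i^2P_i$. It follows that $\Lambda(\varphi^2)=\Lambda(\varphi)^2$.

The $\mathbb F_2$-linear maps $F\to F$ are spanned over $F$ by the maps $y\mapsto y^{2^i}$. The $F$-span of $\mathcal P$ is therefore spanned by the functions $1$, $y^{2^i}$ and $y^{2^i+2^j}$. Since $y^{2^k}=y$, each of them is obtained by repeated squaring from one of
$$1\qquad\text{and}\qquad y^{1+2^j}\quad(0\le j\le k/2).$$
Call these functions *basic*. There are at most $k$ of them, and $\Lambda=0$ if and only if $\Lambda$ vanishes on all of them.

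For a word $G$ and a basic function $\varphi$, let $G^\varphi(s)=G(s)(\varphi)$. If $\varphi=y^{1+2^j}$, then $G^\varphi$ is a sum of polynomials $h\cdot h^{2^j}$. It thus lies in the $F$-span $U_\varphi$ of the monomials $X^{i+2^ji'}$ with $0\le i,i'\le D$. If $\varphi=1$, let $U_\varphi$ consist of the constants. In both cases, $U_\varphi$ has dimension at most $d$, and its members have degree at most $D(1+2^{k/2})\le\eta|F|$.

If $G\ne0$, some $G^\varphi$ is a nonzero polynomial. This proves (1).

For (2), draw the points one at a time and fix $\varphi$. As long as the subspace of $U_\varphi$ vanishing at the points drawn so far is nonzero, the next point lowers its dimension except with probability at most $\eta$. After $d$ points, this subspace is zero except with probability at most $d\eta$. A union bound over $\varphi$ finishes the proof. ∎

#### Step 2: Decoding from an Arbitrary Weighting

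An *item* is a pair $(x,P)\in F^m\times\mathcal P$. We identify the set $I$ of items with $\{0,1\}^a$, where $a=km+\dim\mathcal P$. A *weighting* is a function $g:I\to[0,2]$ with mean at most $1$.

We shall consider random procedures that either fail or output a list of items. The *value* of $g$ for such a procedure is the expected product of $g$ over the list, with failure counting as $0$.

A *curve* is a map $\gamma:F\to F^m$ of the form $\gamma(s)=u+su'+s^2u''$. Given a curve $\gamma$, a point $s_0\in F$ and $P\in\mathcal P$, the procedure $\mathrm{Decode}(\gamma,s_0,P)$ works as follows.

1. Draw $s_1,\dots,s_q\in F$ uniformly and independently.
2. Draw $(P_1,\dots,P_q)\in\mathcal P^q$ uniformly among the solutions of
$$\sum_{i=1}^qP_i(h(s_i))=P(h(s_0))\qquad\text{for all }h\in F[X]\text{ of degree at most }D.\tag{2}$$
Fail if there is no solution.
3. Output the items $(\gamma(s_i),P_i)$ for $1\le i\le q$.

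Both sides of (2) have degree at most two in the $k(D+1)$ bits of $h$. It therefore suffices to impose (2) for those $h$ with at most two nonzero bits. This is a linear system over $\mathbb F_2$ of polynomial size. So the procedure runs in polynomial time with a fixed number of unbiased random bits.

Let $W_g(\gamma,s_0,P)\in[0,2^q]$ be the value of $g$ for this procedure. To analyze it, put
$$\hat g_x(\Lambda)=\mathbb E_{P'\in\mathcal P}\;g(x,P')(-1)^{\Lambda(P')}.$$
A function with values in $[0,2]$ has variance at most $1$. Parseval's identity thus gives
$$\sum_\Lambda\hat g_x(\Lambda)^2\le4,\qquad\sum_{\Lambda\ne0}\hat g_x(\Lambda)^2\le1.\tag{3}$$

Call $(s_1,\dots,s_q)$ *regular* if both $(s_1,\dots,s_d)$ and $(s_{d+1},\dots,s_{2d})$ are determining. By Lemma 3.2, this fails with probability at most $2\zeta$.

For a regular tuple, the map $G\mapsto(G(s_i))_{i\le q}$ is injective on $\mathcal C$. Hence (2) is solvable, and its solutions have density $1/|\mathcal C|$. Their indicator function, multiplied by $|\mathcal C|$, is
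$$\sum_{G\in\mathcal C}(-1)^{G(s_0)(P)+\sum_iG(s_i)(P_i)}.$$
Conditioned on a regular tuple, the value of $g$ is therefore
$$\sum_{G\in\mathcal C}(-1)^{G(s_0)(P)}\prod_{i=1}^q\hat g_{\gamma(s_i)}(G(s_i)).\tag{4}$$

The next lemma says that, on most curves, at most one nonzero word matters in (4), and that its type does not depend on the curve.

**Lemma 3.3.** *For every weighting $g$, there are a bit $c$, a set of* bad *curves, and, for each curve $\gamma$, a real $\rho_\gamma$ and a word $G_\gamma$, with the following properties.*

1. *For each $u\in F^m$, a uniform curve with $\gamma(0)=u$ is bad with probability at most $\delta2^{-q}$.*
2. *We have $|\rho_\gamma|\le1+\delta$. If $\rho_\gamma\ne0$, then $G_\gamma$ is nonzero and has type $c$.*
3. *For all $\gamma$, $s_0$ and $P$,*
$$W_g(\gamma,s_0,P)\le1+3\delta+2^q\,[\gamma\text{ is bad}]+\rho_\gamma(-1)^{G_\gamma(s_0)(P)}.$$

*Proof.* For $b\in\{0,1\}$, let $\mu_b(x)$ be the maximum of $|\hat g_x(\Lambda)|$ over all nonzero $\Lambda$ of type $b$. By (3), we have $\mu_b(x)\le1$ and $\mu_0(x)+\mu_1(x)\le\sqrt2$. Choose $c$ so that $\mu_{1-c}$ has mean at most $1/\sqrt2$. Call $\gamma$ bad if
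$$\mathbb E_s\,\hat g_{\gamma(s)}(0)>1+\kappa\qquad\text{or}\qquad\mathbb E_s\,\mu_{1-c}(\gamma(s))>1/\sqrt2+\kappa .$$

On a uniform curve with $\gamma(0)=u$, the points $\gamma(s)$ with $s\ne0$ are uniform and pairwise independent. The point $s=0$ raises the average of a $[0,2]$-valued function by at most $2/|F|\le\kappa/2$. By Chebyshev's inequality, each of the two events has probability at most $4/(\kappa^2(|F|-1))\le8\kappa^{-2}2^{-k}$. Property 1 now follows from (1).

For a bad curve, put $\rho_\gamma=0$ and $G_\gamma=0$. Now fix a curve that is not bad, and let
$$\alpha_G=\mathbb E_s\,\hat g_{\gamma(s)}(G(s)),\qquad\beta_G=\mathbb E_s\,\bigl|\hat g_{\gamma(s)}(G(s))\bigr|.$$
Call a nonzero word *heavy* if $\beta_G>3/4$, and *light* otherwise. By Lemma 3.2, a nonzero word $G$ of type $b$ satisfies
$$\beta_G\le\mathbb E_s\,\mu_b(\gamma(s))+2\eta\le1+\kappa.$$
For $b=1-c$, the middle expression is at most $1/\sqrt2+2\kappa<3/4$. So every heavy word has type $c$.

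Two distinct nonzero words $G,G'$ take distinct nonzero values outside a $3\eta$ fraction of $F$. By (3), this gives $\beta_G+\beta_{G'}\le\sqrt2+12\eta<3/2$. So there is at most one heavy word. If it exists, call it $G_\gamma$ and put $\rho_\gamma=\alpha_{G_\gamma}^q$. Otherwise, put $\rho_\gamma=0$ and $G_\gamma=0$. Property 2 follows from (1).

For property 3, we first bound the contribution of the light words. Fix $s_1,\dots,s_{2d}$ with both halves determining. Restriction to either half is injective on $\mathcal C$. By the Cauchy–Schwarz inequality and (3),
$$\sum_{G\in\mathcal C}\prod_{i=1}^{2d}\bigl|\hat g_{\gamma(s_i)}(G(s_i))\bigr|\le\prod_{i=1}^{2d}\Bigl(\sum_\Lambda\hat g_{\gamma(s_i)}(\Lambda)^2\Bigr)^{1/2}\le4^d .$$
Averaging over the other $q-2d$ points multiplies the term of $G$ by $\beta_G^{q-2d}$. The light words therefore contribute at most $4^d(3/4)^{q-2d}\le\delta$ to $W_g$.

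The term of a single word $G$ in (4), averaged over all tuples, equals $(-1)^{G(s_0)(P)}\alpha_G^q$. Discarding the irregular tuples changes this average by at most $2\zeta2^q$. We apply this to the zero word, for which $\alpha_0^q\le(1+\kappa)^q\le1+\delta$, and to the heavy word if there is one. Finally, the irregular tuples themselves contribute at most $2\zeta2^q$ to $W_g$. These errors add up to at most $6\zeta2^q\le\delta$, which proves property 3. ∎

#### Step 3: Simulating the Verifier

Fix a linear function $\lambda:F\to\mathbb F_2$ with $\lambda(1)=1$. We define two procedures.

- $\mathrm{Read}(u,b)$, for an address $u\in\{0,1\}^m\subseteq F^m$ and a bit $b$, draws a uniform curve with $\gamma(0)=u$ and runs $\mathrm{Decode}(\gamma,0,\lambda+b)$.
- $\mathrm{Check}$ draws a uniform curve $\gamma$, a uniform $s_0\in F$ and two uniform affine functions $\ell,\ell'$, all independently, and runs $\mathrm{Decode}(\gamma,s_0,\ell\ell')$.

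Let $\mathrm{rd}_g(u,b)$ and $\mathrm{ch}_g$ be the corresponding values of $g$. We first consider weightings that come from proofs.

**Lemma 3.4.** *For every proof $\Pi$, there is a set $S$ containing exactly half of the items such that $g=2\cdot\mathbf 1_S$ satisfies $\mathrm{ch}_g\ge\frac32(1-\delta)$ and $\mathrm{rd}_g(u,\Pi(u))\ge2(1-\delta)$ for all addresses $u$.*

*Proof.* Let $f:F^m\to F$ be the multilinear extension of $\Pi$, and let
$$S=\{(x,P)\mid P(f(x))=0\}.$$
The map $(x,P)\mapsto(x,P+1)$ exchanges $S$ with its complement. The function $\hat g_x$ equals $1$ at $0$ and at $\mathrm{ev}_{f(x)}$, and vanishes elsewhere.

Consider a curve $\gamma$ and a regular tuple. The polynomial $h=f\circ\gamma$ has degree at most $D$. A word $G$ contributes to (4) only if $G(s_i)\in\{0,G_h(s_i)\}$ for every $i$. Since all values of $G$ have the same type, the same alternative holds for every $i$. Regularity gives $G=0$ or $G=G_h$. Thus (4) equals $1+(-1)^{P(h(s_0))}$.

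For $\mathrm{Read}(u,\Pi(u))$, this is $2$. For $\mathrm{Check}$, its mean is $3/2$ by Lemma 3.1. The tuple is regular with probability at least $1-2\zeta\ge1-\delta$, independently of $\gamma$, $s_0$ and $P$. ∎

**Example 3.5.** Choose distinct $y,y'\in F$ with $\lambda(y)=\lambda(y')$, and let $g(x,P)=1+(-1)^{P(y)+P(y')}$. Its heavy word is the constant word $\mathrm{ev}_y+\mathrm{ev}_{y'}$, which has type $0$. Both $\mathrm{rd}_g(u,0)$ and $\mathrm{rd}_g(u,1)$ are close to $2$, so this weighting confirms every guess. The purpose of $\mathrm{Check}$ is to penalize such weightings.

**Lemma 3.6.** *Every weighting $g$ satisfies one of the following.*

- (A) $\;\mathrm{ch}_g\le\frac32(1+4\delta)$, *and* $\mathrm{rd}_g(u,0)+\mathrm{rd}_g(u,1)\le2(1+4\delta)$ *for all $u$.*
- (B) $\;\mathrm{ch}_g\le\frac54(1+4\delta)$, *and* $\mathrm{rd}_g(u,b)\le2(1+4\delta)$ *for all $u$ and $b$.*

*Proof.* Apply Lemma 3.3 and average over curves. Bad curves cost at most $\delta$, so
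$$\mathrm{rd}_g(u,b)\le1+4\delta+\mathbb E_{\gamma(0)=u}\;\rho_\gamma(-1)^{G_\gamma(0)(\lambda)+bc},$$
$$\mathrm{ch}_g\le1+4\delta+\mathbb E_{\gamma,s_0}\;\rho_\gamma\,\mathrm{bias}(G_\gamma(s_0)).$$

Suppose $c=1$. The last terms of the first inequality cancel when we add the cases $b=0$ and $b=1$. Moreover, $G_\gamma(s_0)\ne0$ whenever $\rho_\gamma\ne0$. Lemma 3.1 gives $\mathrm{ch}_g\le1+4\delta+(1+\delta)/2$, and (A) holds.

Suppose $c=0$. The first inequality gives $\mathrm{rd}_g(u,b)\le2+5\delta$. Whenever $\rho_\gamma\ne0$, the value $G_\gamma(s_0)$ is nonzero and of type $0$, except for an $\eta$ fraction of the points $s_0$. Lemma 3.1 gives
$$\mathrm{ch}_g\le1+4\delta+(1+\delta)(\tfrac14+\eta)\le\tfrac54+5\delta,$$
and (B) holds. ∎

We now define the procedure $\mathrm{Sample}$. It draws a random string $\omega$ of the verifier and uniform bits $b_1,\dots,b_t$. It fails if the verifier rejects these bits as answers. Otherwise, it runs $\mathrm{Read}(u_j,b_j)$ for $1\le j\le t$ and runs $\mathrm{Check}$ $8t$ times, all independently. It fails if any of these runs fails, and otherwise outputs all their $Q=9tq$ items. Put $\Theta=(3/2)^{8t}$.

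**Proposition 3.7.** *If $z\in L$, there is a set $S$ containing half of the items such that $2\cdot\mathbf 1_S$ has value at least $0.97\,\Theta$ for $\mathrm{Sample}$. If $z\notin L$, every weighting has value at most $0.55\,\Theta$.*

*Proof.* The value of $g$ is $\mathrm{ch}_g^{\,8t}\cdot Y_g$, where
$$Y_g=\mathbb E_\omega\Bigl[2^{-t}\sum_{(b_1,\dots,b_t)\text{ accepted}}\ \prod_{j=1}^t\mathrm{rd}_g(u_j,b_j)\Bigr].$$
If $z\in L$, apply Lemma 3.4 to a proof that is always accepted. The value is at least $(1-\delta)^{9t}\Theta\ge0.97\,\Theta$.

Suppose $z\notin L$. In case (A) of Lemma 3.6, there are probability distributions $p_u$ on $\{0,1\}$ with $\mathrm{rd}_g(u,b)\le2(1+4\delta)p_u(b)$. Draw a proof by choosing each bit $\Pi(u)$ independently according to $p_u$. The addresses $u_j$ are distinct, so $Y_g$ is at most $(1+4\delta)^t$ times the probability that this proof is accepted. That probability is at most $1/2$.

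In case (B), we have $Y_g\le2^t(1+4\delta)^t$. Moreover, $2^t(5/4)^{8t}\le\Theta/2$, because $2(5/6)^8<1/2$.

In both cases, the value is at most $\frac12(1+4\delta)^{9t}\Theta\le\frac12e^{0.09}\Theta\le0.55\,\Theta$. ∎

#### Step 4: From Circuits to Joins

We first explain how a join can count the inputs accepted by a circuit. This construction is used again in Section 4.

Take a Boolean circuit of fan-in at most two with a designated wire, and build a graph $H$ as follows. Each wire contributes a clique with one vertex for each of its two values. Each gate contributes a clique with one vertex for each row of its truth table. A row is also adjacent to all wire values that contradict it. Finally, delete the vertex that gives value $0$ to the designated wire.

Let $V$ be the vertex set and $\nu$ the number of these cliques. A *selection* is an independent set with $\nu$ vertices. Selections correspond bijectively to the inputs on which the designated wire has value $1$. All other independent sets have fewer vertices.

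Put $\tau=|V|+7$ and $w=2^\tau-1$. The join instance $J(H)$ has a block $B_v$ of $\tau$ attributes for each $v\in V$, and the following constraints.

- Each single attribute has bound $2$.
- Each pair $\{x,x'\}$ with $x\in B_v$, $x'\in B_{v'}$ and $v,v'$ adjacent has bound $3$.

We identify a tuple of zeros and ones with the set $X$ of attributes where it equals $1$. The *support* of $X$ is the set of vertices whose blocks meet $X$.

**Lemma 3.8.** *The following statements hold.*

1. *Every family of sets with independent supports is admissible for $J(H)$. Every admissible down-set is such a family.*
2. *Each selection is the support of exactly $w^\nu$ sets. At most $w^\nu/100$ sets have an independent support that is not a selection.*

*Proof.* In a family of sets with independent supports, the pattern $(1,1)$ never occurs on a constrained pair. The family is therefore admissible. Conversely, the unary bounds force an admissible down-set to have entries in $\{0,1\}$. If it had the pattern $(1,1)$ on a constrained pair, it would have all four patterns there. This proves (1).

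For (2), a set $U\subseteq V$ is the support of exactly $w^{|U|}$ sets, and $2^{|V|}w^{\nu-1}\le w^\nu/100$. ∎

Each relation occurs only once in a join instance, while $\mathrm{Sample}$ evaluates the same weighting $Q$ times. We therefore distribute the items among many relations at random.

Let $M$ be the least power of two with $M\ge50Q^2$. Extend $\mathrm{Sample}$ by drawing independent uniform indices $j_1,\dots,j_Q\in\{1,\dots,M\}$. The extended procedure fails if two indices coincide, which has probability at most $1/100$. Otherwise, it *assigns* its $l$-th item $y_l$ to the index $j_l$. Let $r$ be its number of random bits, and put
$$Z=2^{r-Q}\,\Theta .$$
Since $r\ge Q\log_2M\ge Q+8t$, the number $Z$ is a positive integer.

Implement the extended procedure by a circuit of polynomial size. Its inputs are the $r$ random bits, and its designated wire signals success. For $j\le M$, $i\le a$ and $b\in\{0,1\}$, include a separate wire that has value $1$ exactly when $j$ is assigned an item whose $i$-th bit is $b$. In the graph $H$ of this circuit, let $v(j,i,b)$ be the vertex that gives this wire the value $1$.

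The instance $J_z$ is obtained from $J(H)$ by adding, for each $j\le M$, the constraint
$$e_j=\bigcup_{i,b}B_{v(j,i,b)},\qquad N_{e_j}=2^{a-1}w^a+1 .$$
Put $K_z=\lceil0.9\,Zw^\nu\rceil$. Both $J_z$ and $K_z$ can be computed in polynomial time.

**Proposition 3.9.** *If $z\in L$, then $\mathrm{out}(J_z)\ge K_z$. Otherwise, $\mathrm{out}(J_z)\le\frac23K_z$.*

*Proof.* For an item $y\in\{0,1\}^a$, let $\mathrm{cell}(j,y)$ consist of the $w^a$ subsets of $e_j$ with support $\{v(j,i,y(i))\mid i\le a\}$, where $y(i)$ is the $i$-th bit of $y$. The cells of different items are disjoint, and no cell contains the empty set.

Suppose that the support of $X$ is the selection of a successful run. If this run assigns $y$ to $j$, then $X\cap e_j\in\mathrm{cell}(j,y)$. If it assigns nothing to $j$, then $X\cap e_j$ is empty.

Let $z\in L$, and take $S$ from Proposition 3.7. The number of successful runs whose items all lie in $S$ is at least
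$$2^r\cdot0.99\cdot2^{-Q}\cdot0.97\,\Theta\ge0.96\,Z.$$
Let $T$ consist of all sets whose support is the selection of such a run. Its projection onto $e_j$ is contained in the union of the $2^{a-1}$ cells of the items of $S$, together with the empty set. By Lemma 3.8, $T$ is admissible and $|T|\ge0.96\,Zw^\nu\ge K_z$.

Let $z\notin L$. By Lemma 2.2, it suffices to consider a nonempty admissible down-set $T$. Define
$$\sigma_j(y)=\frac{|\pi_{e_j}T\cap\mathrm{cell}(j,y)|}{w^a}\in[0,1].$$
As $\pi_{e_j}T$ contains the empty set, the bound $N_{e_j}$ implies that $\sigma_j$ has mean at most $1/2$. Hence $g=\frac2M\sum_j\sigma_j$ is a weighting.

Consider a successful run. Its indices $j_1,\dots,j_Q$ are distinct, so the sets $e_{j_l}$ are disjoint. At most $w^\nu\prod_l\sigma_{j_l}(y_l)$ members of $T$ therefore have its selection as their support.

We sum this bound over all successful runs. Also including the runs that fail only because of a repeated index can only increase the sum. The indices are then independent and uniform, and averaging over them turns the product into $2^{-Q}\prod_lg(y_l)$. By Proposition 3.7, the sum is at most
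$$w^\nu\cdot2^r\cdot2^{-Q}\cdot0.55\,\Theta=0.55\,Zw^\nu.$$
By Lemma 3.8, $T$ has at most $w^\nu/100$ other members. Since $Z\ge1$, we obtain $|T|\le0.56\,Zw^\nu\le\frac23K_z$. ∎

#### Step 5: Widening the Gap

Taking disjoint copies of $J_z$ now gives the main result.

**Theorem 3.10.** *MaxJoin is NEXP-complete. Moreover, for every fixed $0<\varepsilon<1$, it is NEXP-hard to distinguish*
$$\mathrm{out}(J)\ge K\qquad\text{from}\qquad\mathrm{out}(J)<2^{-n^{1-\varepsilon}}K .$$
*Hardness holds under deterministic polynomial-time many-one reductions.*

*Proof.* Membership is Proposition 2.1. For hardness, let $n_0$ be the number of attributes of $J_z$, and put $p=(2n_0)^{\lceil1/\varepsilon\rceil}$. Let $J$ consist of $p$ disjoint copies of $J_z$, and let $K=K_z^p$. Both have polynomial size.

The join of a database for $J$ is the Cartesian product of the joins of its $p$ parts. Hence $\mathrm{out}(J)=\mathrm{out}(J_z)^p$. By Proposition 3.9, this is at least $K$ if $z\in L$, and at most $(2/3)^pK$ otherwise. Since $n=pn_0$ and $p^\varepsilon\ge2n_0$, we have $n^{1-\varepsilon}\le p/2$. Finally, $(2/3)^p<2^{-p/2}$. ∎

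In particular, the hypothesis ZPP ≠ NP can be dropped from the inapproximability statement of Theorem 2.4.

**Corollary 3.11.** *For every $\varepsilon>0$, no deterministic polynomial-time algorithm approximates $\mathrm{out}(J)$ within a factor $2^{n^{1-\varepsilon}}$. In fact, no language in NP or in coNP separates the two cases of Theorem 3.10.*

*Proof.* A separating language would give $\mathrm{NEXP}\subseteq\mathrm{NP}$ or $\mathrm{NEXP}\subseteq\mathrm{coNP}$. The second inclusion implies NP = coNP, and hence the first. The first contradicts the nondeterministic time hierarchy theorem. An approximation algorithm would provide a separating language in P. ∎

### 3.2. Degree Constraints and Numerical Dependencies

Let $X$ and $Y$ be sets of attributes and $N\ge1$. A relation satisfies the *numerical dependency* $X\to_NY$ if each tuple on $X$ occurs in it with at most $N$ different tuples on $Y$ [GM85]. A set of dependencies *implies* another dependency if every relation that satisfies the former also satisfies the latter.

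Such conditions are called *degree constraints* when they are imposed on the relations of a join. They are preserved under taking subsets, so the proof of Proposition 2.1 still applies. Hence MaxJoin remains NEXP-complete when arbitrary degree constraints are allowed. The next theorem classifies the implication problem, improving on the exponential-space bound of [CGR13].

**Theorem 3.12.** *Implication of numerical dependencies, with weights in binary, is coNEXP-complete. Hardness holds even if all dependencies have the same single attribute as their left-hand side.*

*Proof.* A relation that violates the conclusion $X\to_NY$ contains $N+1$ tuples that already violate it. These tuples satisfy all premises that the relation satisfies. After renaming values, a counterexample can thus be guessed and checked in exponential time.

For hardness, take an instance $(J,K)$ of MaxJoin with $K\ge2$ and add an attribute $x_0$. The premises are $\{x_0\}\to_{N_e}e$ for $e\in E$, and the conclusion is $\{x_0\}\to_{K-1}A$. The premises say that the tuples with any fixed value of $x_0$ form an admissible set. So the implication fails exactly when $\mathrm{out}(J)\ge K$. ∎

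## 4. Relations of Bounded Arity

The instances of Section 3 contain relations of large arity with exponentially many tuples. We show that the complexity drops when either feature is excluded.

### 4.1. Short Descriptions of Worst-Case Databases

Two values of an attribute $x$ are *twins* in a database if exchanging them at $x$ preserves every relation. Let
$$B=\prod_{e\in E}N_e,\qquad p=(|E|+1)\lceil\log_2(B+1)\rceil.$$
Note that $B$ bounds the size of every relation and of the join, and that $p$ is polynomial in the size of $J$. The next proof uses the exchange argument of Eisenbrand and Shmonin [ES06].

**Lemma 4.1.** *The value $\mathrm{out}(J)$ is attained by a database in which the values occurring at each attribute form at most $p$ classes of twins.*

*Proof.* Start with an optimal database and treat the attributes one at a time. For a value $v$ occurring at $x$, define a nonzero vector $\phi(v)\in\mathbb N^{|E|+1}$. For each $e\ni x$, it records the number of tuples of $R_e$ with value $v$ at $x$. Its entries for the other $e$ are zero. Its last entry is the number of tuples of the join with value $v$ at $x$. The sum $\Phi$ of all these vectors has entries at most $B$.

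Write $\Phi=\sum_{v\in U}m_v\phi(v)$ with positive integers $m_v$ and with $U$ as small as possible. All subset sums of the vectors $\phi(v)$, $v\in U$, lie in $\{0,\dots,B\}^{|E|+1}$. If $|U|>p$, two distinct subsets have the same sum. Removing their common part gives disjoint subsets $U_1,U_2$ with the same sum. Both are nonempty, since the vectors are nonnegative and nonzero. Subtract $\min_{v\in U_1}m_v$ from the coefficients in $U_1$, and add it to those in $U_2$. This represents $\Phi$ with fewer vectors, a contradiction. Hence $|U|\le p$.

Now replace the values at $x$ by $m_v$ fresh copies of each $v\in U$. Each copy occurs in exactly the tuples in which $v$ occurred, with the other entries unchanged. The sizes of all relations and of the join are preserved, and $x$ has at most $p$ classes of twins. Twins at other attributes remain twins, so the work done for earlier attributes is preserved too. ∎

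**Proposition 4.2.** *MaxJoin is in $\mathrm{NP}^{\mathrm{PP}}$ if the arity is bounded by a constant, or if the bounds $N_e$ are written in unary.*

*Proof.* In a database given by Lemma 4.1, each relation is a union of products of twin classes. It is described by the sizes of the classes, each at most $\sum_eN_e$, and by a set of at most $p^{|e|}$ tuples of classes for each $e$. For bounded arity, this description has polynomial size.

We guess the description and check the sizes of the relations in polynomial time. The size of the join is a #P function of the description, so one query to PP compares it with $K$. If the bounds are unary, we can guess the database itself. ∎

### 4.2. A Matching Lower Bound

We reduce from the following problem. Given a Boolean circuit $C(y,y')$ with two groups of inputs and an integer $K\ge1$, is there a $y$ such that $C(y,y')=1$ for at least $K$ values of $y'$? This problem contains E-MAJSAT, which is $\mathrm{NP}^{\mathrm{PP}}$-complete [LGM98].

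Let $H$ be the graph of $C$ from Step 4, with the output as designated wire. We may assume that this wire is not an input. For each input bit $y_i$, consider the two blocks that represent its values $0$ and $1$. Lower the bound of every pair with one attribute in each of these blocks from $3$ to $2$. Let $J_C$ be the resulting modification of $J(H)$, and put
$$\mathrm{opt}(C)=\max_y|\{y'\mid C(y,y')=1\}|.$$

**Lemma 4.3.** *We have $\mathrm{opt}(C)\,w^\nu\le\mathrm{out}(J_C)\le(\mathrm{opt}(C)+\frac1{100})\,w^\nu$.*

*Proof.* Fix an optimal $y$, and take all sets whose support is the selection of an accepted input $(y,y')$. On each modified pair, one attribute is always $0$. By Lemma 3.8, this family is admissible and has $\mathrm{opt}(C)\,w^\nu$ members.

Conversely, let $T$ be an admissible down-set. Suppose that members of $T$ meet both blocks of some $y_i$, at attributes $x$ and $x'$. Then $T$ contains $\emptyset$, $\{x\}$ and $\{x'\}$, which violates the bound $2$ on $\{x,x'\}$. So all selections that occur as supports in $T$ agree on $y$, and there are at most $\mathrm{opt}(C)$ of them. Lemmas 2.2 and 3.8 give the upper bound. ∎

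Thus $\mathrm{opt}(C)\ge K$ if and only if $\mathrm{out}(J_C)\ge Kw^\nu$. Together with Proposition 4.2, this proves the following.

**Theorem 4.4.** *MaxJoin is $\mathrm{NP}^{\mathrm{PP}}$-complete for every fixed arity bound of at least two, and also when the bounds $N_e$ are written in unary. Hardness holds for instances of arity two with all $N_e\le3$.*

## 5. Conclusion

Table 1 collects the results on the worst-case size of joins and on numerical dependencies.

| Problem | Setting | Complexity |
|---|---|---|
| Approximation within $2^n$ | relation sizes | linear programming (Theorem 2.4, [AGM13]) |
| Approximation within $2^{n^{1-\varepsilon}}$ | relation sizes | NEXP-hard (Theorem 3.10) |
| MaxJoin | relation sizes, with or without degree constraints | NEXP-complete (Theorem 3.10, Section 3.2) |
| MaxJoin | relation sizes, fixed arity bound $\ge2$ | $\mathrm{NP}^{\mathrm{PP}}$-complete (Theorem 4.4) |
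| MaxJoin | relation sizes in unary | $\mathrm{NP}^{\mathrm{PP}}$-complete (Theorem 4.4) |
| Implication | numerical dependencies | coNEXP-complete (Theorem 3.12) |

*Table 1. Overview of the complexity results.*

Two questions remain. First, our reduction does not cover factors between $2^{n^{1-\varepsilon}}$ and $2^n$. In particular, we do not know whether $2^{cn}$ can be achieved in polynomial time for every $c>0$. Second, when the query is fixed and only the numbers vary, Lemma 4.1 places MaxJoin in NP, since the join can then be counted directly from the description. We have not determined which fixed queries admit a polynomial-time algorithm.
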